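\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\hs}{\hat{\sigma}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the classification of rank $5$ modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruillard, Ng, Rowell and Wang showed that a modular category of rank $5$ has
one of four sets of fusion rules. We give a short proof of their theorem,
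entirely by hand. We split the modular representation into eigenspaces of the
Galois action and evaluate the twist equation on those of small dimension.
\end{abstract}

\maketitle

\section{Introduction}

Modular categories supply the algebraic data of $3$-dimensional topological
field theories, rational conformal field theories and systems of anyons
\cite{BK}. Each rank admits only finitely many of them \cite{BNRW1}, so one can
ask for a list. The unitary ones of rank at most $4$ were listed in \cite{RSW},
and the fusion rules in rank $5$ were determined by Bruillard, Ng, Rowell and
Wang \cite[Theorem 4.1]{BNRW}.

The proof in \cite{BNRW} runs through the abelian subgroups of $\mathfrak{S}_5$
that could be the Galois group of the $S$-matrix. It takes the integral and the
non-self-dual cases from Hong and Rowell \cite{HR}, who treat the latter with
Gr\"obner basis computations. The other cases use tables of irreducible
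representations of $\SL(2,\BZ/p^\lambda\BZ)$ \cite{Eh}, the Tuba--Wenzl
classification \cite{TW}, the Conway--Jones theorem on vanishing sums of roots
of unity \cite{CJ}, and an integrality theorem for twists of small order
\cite{BR}. A later method reconstructs modular data from the list of congruence
representations of $\SL(2,\BZ)$ \cite{NRWW,NRW}. It reaches much higher ranks,
and recovers rank $5$ by a computer enumeration.

The proof given here needs none of these ingredients. Besides textbook
properties of modular data, it uses the congruence and Galois symmetry theorem
of \cite{DLN}, on which both earlier approaches also rest, and, once, the
character degrees of $\SL(2,\BZ/11\BZ)$. Integral and non-self-dual categories
are included, and unitarity is never assumed.

The paper is arranged as follows. Section~\ref{sec:mod} states the known facts
that we use. Section~\ref{sec:arith} contains three elementary lemmas about the
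Galois action on a normalized modular pair $(s,t)$. The central one is
Lemma~\ref{lem:plane}: if $v,w$ are orthonormal real vectors with $tw=\theta w$
and $sw=\mu w+\nu v$, where $\mu,\nu$ are real and $\nu\neq0$, then
\[
 \mu^2+\nu^2\,\frac{v\cdot tv}{\theta}=\frac{\mu}{\theta^{3}}
 \qquad\text{and}\qquad
 s(tv)\equiv\theta^{-1}t^{-1}v \pmod{\spn(v,w)}.
\]
In rank $5$ the eigenspaces of the Galois action are small enough to provide
such a pair $v,w$ in most cases. The first relation then restricts the twists,
and the second determines $s$ on a further vector. In Section~\ref{sec:class}
we sort the categories by the sizes of their Galois orbits and obtain the
theorem of \cite{BNRW}.

\begin{mainthm}
Every modular category of rank $5$ is Grothendieck equivalent to $SU(2)_4$,
$SU(2)_9/\BZ_2$, $SU(5)_1$ or $SU(3)_4/\BZ_3$.
\end{mainthm}

Several ideas come from earlier work. The Galois action is due to de Boer and
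Goeree \cite{dBG} and Coste and Gannon \cite{CG}. Its eigenspaces have been used
by Ng, Wang and Zhang \cite{NWZ}, who classify the modular categories with one
Galois orbit in every rank, and by Schopieray \cite{Sch} for Drinfeld centers.
Lemma~\ref{lem:weights}(iv) is close in spirit to the sign constraints of
\cite[Theorem 2.7]{RSW}. Proposition~\ref{prop:one} follows
\cite[Theorem 3.1]{HR}, with the Egyptian fraction reduced to square
denominators as in \cite{ABPP}. From \cite{BNRW} we borrow the sign argument of
Lemma~\ref{lem:signs}, the diagonal intertwiner in Proposition~\ref{prop:five},
and, in Proposition~\ref{prop:two}, the count in Case 1 and the way a cube root
of unity is found in Case 2. All these arguments are given in full below.

As in the original statement, the classification is up to fusion rules. The
passage from there to monoidal equivalence is explained in \cite[\S4]{BNRW},
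and we add nothing to it.

\section{Modular Categories}\label{sec:mod}

All categories are over $\BC$. We refer to \cite{BK,EGNO} for the facts recalled
in Section~\ref{sec:basic}. We write $\BQ_n$ for the $n$-th cyclotomic field.

\subsection{Basic Invariants}\label{sec:basic}

Let $\CC$ be a modular category. Its simple objects $X_i$ are labeled by a set
$\Pi$, with unit $0$ and duality $i\mapsto i^*$. Let $(S,T)$ be its modular
data, $d_i=S_{0i}$ and $D^2=\sum_i d_i^2$. The matrices act on $V=\BC^\Pi$,
which has the standard basis $e_i$ and the bilinear form
$x\cdot y=\sum_i x_iy_i$. For $A\subset\Pi$ put $\BC^A=\spn(e_a: a\in A)$.

A \textbf{normalized pair} $(s,t)$ consists of $s=\pm S/D$ and a scalar multiple
$t=\diag(t_i)$ of $T$ such that $(st)^3=s^2$. This condition is the
\textbf{twist equation}
\begin{equation}\label{eq:twist}
 sts=t^{-1}st^{-1}.
\end{equation}
Normalized pairs exist, and each defines a representation of $\SL(2,\BZ)$. If
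$(s,t)$ is one and $c^6=1$, then so is $(c^3s,t/c)$.

The \textbf{twists} $t_i$ are roots of unity, and $t_{i^*}=t_i$. The matrix $s$
is symmetric and unitary, and $s^2=C$ is the permutation matrix of
$i\mapsto i^*$. Hence $\bar s=s^{-1}=sC$, and the column of a self-dual label is
real. The entries $s_{0j}$ are real and \emph{nonzero}.

The characters of the Grothendieck ring are the maps
$\chi_j(i)=s_{ij}/s_{0j}$, $j\in\Pi$. Their values are algebraic integers, one
of them is $\FPdim$, and $|\chi_j(i)|\le\FPdim(X_i)$. In particular
\begin{equation}\label{eq:codeg}
 c_j:=\sum_i|\chi_j(i)|^2=\frac{1}{s_{0j}^2}=\frac{D^2}{d_j^2}
\end{equation}
is an algebraic integer.

Two categories are \textbf{Grothendieck equivalent} if they have the same fusion
rules after relabeling. For example, applying a field automorphism $\sigma$ to
the structure constants of $\CC$ gives a Grothendieck equivalent modular
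category, a \textbf{Galois conjugate} of $\CC$, with normalized pair
$(\sigma(s),\sigma(t))$.

\begin{lem}\label{lem:signs}
Let $\CC$ and $\CC'$ be modular categories with the same labels. If $S'$ is
obtained from $S$ by rescaling columns, permuting columns and changing the signs
of rows, then $\CC$ and $\CC'$ have the same fusion rules.
\end{lem}

\begin{proof}
There are signs $\epsilon_i$ such that the characters for $\CC'$ are the maps
$i\mapsto\epsilon_i\chi_a(i)$. The fusion coefficients of $\CC$ are the unique
solution of $\chi_a(i)\chi_a(j)=\sum_kN_{ij}^k\chi_a(k)$, $a\in\Pi$. So those of
$\CC'$ are $\epsilon_i\epsilon_j\epsilon_kN_{ij}^k$. Both families are
nonnegative, hence they are equal.
\end{proof}

\subsection{Galois Symmetry}

Fix a normalized pair $(s,t)$. Let $n$ be the order of $t$, and put
$\Gamma=\Gal(\BQ_n/\BQ)$.

\begin{thm}[{\cite{dBG,CG}, \cite[Theorem II]{DLN}}]\label{thm:galois}
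The representation defined by $(s,t)$ factors through $\SL(2,\BZ/n\BZ)$, and $s$
has entries in $\BQ_n$. For each $\sigma\in\Gamma$ there are a permutation $\hs$
of $\Pi$ and a matrix $G_\sigma$ with $G_\sigma e_j=\pm e_{\hs(j)}$ such that
\[
 \sigma(s)=sG_\sigma\qquad\text{and}\qquad
 t_{\hs(j)}=\sigma^2(t_j)\quad\text{for all }j\in\Pi.
\]
\end{thm}

It follows that $\sigma\mapsto G_\sigma$ is a representation of $\Gamma$, that
$\sigma\circ\chi_j=\chi_{\hs(j)}$, and, by transposing, that
$sG_\sigma=G_\sigma^{-1}s$. An \textbf{orbit} is an orbit of $\Gamma$ on $\Pi$;
the orbits do not depend on the normalization. We denote the orbit of $0$ by
$O$. A label $j$ is \textbf{fixed} if $\{j\}$ is an orbit, and then $\chi_j$
takes values in $\BZ$.

Since $\Gamma$ is abelian, all labels in an orbit have the same stabilizer.
Complex conjugation acts on $V$ by $C$. It fixes a label in $O$ and a label in
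each orbit of odd size, so all labels in these orbits are self-dual.

\section{Arithmetic Properties of Modular Data}\label{sec:arith}

\subsection{Weights of the Galois Action}

A \textbf{weight} is a homomorphism $\psi\colon\Gamma\to\BC^\times$. It is
\textbf{quadratic} if $\psi^2=1$. Put
\[
 V_\psi=\{x\in V: G_\sigma x=\psi(\sigma)x\ \ \forall\sigma\},\qquad
 L_\psi=\{z\in\BQ_n:\sigma(z)=\psi(\sigma)z\ \ \forall\sigma\}.
\]
The space $V$ is the Hermitian orthogonal sum of the $V_\psi$. We have
$L_1=\BQ$, and $L_\psi\cap\BQ=0$ for $\psi\ne1$. If $\psi$ is quadratic, the
product of any two elements of $L_\psi$ is rational. For an orbit $A$, let
$\widehat A$ be the group of weights that are trivial on the stabilizer of its
labels. It has order $|A|$.

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item[(i)] For an orbit $A$, the space $\BC^A$ is a sum of lines with distinct
weights. These weights form a coset of $\widehat A$, and their squares lie in
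$\widehat A$. A line of quadratic weight is spanned by a vector
$|A|^{-1/2}\sum_{a\in A}\pm e_a$, which we call an \textbf{orbit vector}.
\item[(ii)] $sV_\psi=V_{\psi^{-1}}$. If $f$ is a fixed label, the weight of $e_f$
is quadratic and occurs in $\BC^O$.
\item[(iii)] If $x,y\in\BQ^\Pi$ and $y\in V_\psi$, then $x\cdot sy\in L_\psi$. In
particular, $v\cdot sv\in L_\psi$ for an orbit vector $v$ of weight $\psi$.
\item[(iv)] If a quadratic weight $\psi$ occurs in $\BC^O$, then $s^2=1$ on
$V_\psi$. If moreover $\psi\neq1$, then $s$ has trace $0$ on $V_\psi$ and
$\dim V_\psi$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The representation $\BC^A$ is induced from the $\pm1$-valued character by
which the stabilizer of $a\in A$ acts on $e_a$. Its weights are the extensions
$\psi$ of that character, and the line of weight $\psi$ is spanned by
$\sum_\sigma\psi(\sigma)^{-1}G_\sigma e_a$.

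(ii) The first claim follows from $sG_\sigma=G_\sigma^{-1}s$. As
$G_\sigma e_f=\pm e_f$, the vectors $e_f$ and $se_f$ have the same quadratic
weight. The projection of $se_f$ to $\BC^O$ is nonzero because $s_{0f}\ne0$.

(iii) We have $\sigma(x\cdot sy)=x\cdot sG_\sigma y=\psi(\sigma)\,x\cdot sy$.

(iv) Since $C=1$ on $\BC^O$, the weight $\psi$ is trivial on complex
conjugation, so $s^2=C=1$ on $V_\psi$. The trace of $s$ on $V_\psi$ is therefore
an integer with the parity of $\dim V_\psi$. Computing it in an orthonormal basis
of orbit vectors shows that it lies in $L_\psi$.
\end{proof}

\subsection{Twists Along an Orbit}

\begin{lem}\label{lem:twists}
Let $A$ be an orbit with $|A|\le5$, and let $\eta$ be the mean of the twists
$t_a$, $a\in A$. Then $A$ is of one of the following types.
\begin{enumerate}
\item[(a)] All $t_a$ equal $\eta$, and $\eta^{24}=1$.
\item[(b)] $\eta=0$, and $|A|$ is divisible by $2$ or $3$.
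\item[(c)] There is $p\in\{5,7,11\}$ with $\frac{p-1}2$ dividing $|A|$ such that
the twists on $A$ are the numbers $c\zeta^{k^2}$, $1\le k\le\frac{p-1}2$, where
$c^{24}=1$ and $\zeta$ has order $p$. Moreover $\eta=c\,\frac{g-1}{p-1}$, where
$g=\sum_{k=0}^{p-1}\zeta^{k^2}$ is the Gauss sum, so that $g^2=(-1)^{(p-1)/2}p$.
\end{enumerate}
In particular, $t_f^{24}=1$ for a fixed label $f$.
\end{lem}

\begin{proof}
Fix $a\in A$, and let $N$ be the order of $t_a$. By Theorem~\ref{thm:galois},
the twists on $A$ are the numbers $t_a^{q}$ with $q$ a square in
$(\BZ/N\BZ)^\times$, and each occurs equally often. So the number of these
squares divides $|A|$.

If $9\mid N$, then $1+N/3$ is such a square, and if $16\mid N$, then $1+N/2$ is.
The set of twists is then stable under multiplication by a root of unity of
order $3$ or $2$, which gives (b). Otherwise $N=N_1N_2$ with $N_1\mid24$ and
$N_2$ prime to $6$. The number of squares is the product of $p^{e-1}(p-1)/2$
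over the prime powers $p^e$ exactly dividing $N_2$. As it is at most $5$, we get
$N_2\in\{1,5,7,11\}$, which gives (a) or (c).
\end{proof}

\subsection{The Twist Equation on a Plane}

We will twice use the identity
\begin{equation}\label{eq:chord}
 |ax+by|^2=(a+b)^2-ab\,|x-y|^2\qquad(a,b\in\BR,\ |x|=|y|=1).
\end{equation}

\begin{lem}\label{lem:plane}
Let $v,w\in\BR^\Pi$ be orthonormal, and put $\eta=v\cdot tv$. Suppose that
$tw=\theta w$ and $sw=\mu w+\nu v$, with $\mu,\nu\in\BR$ and $\nu\ne0$. Then
$\mu^2+\nu^2=1$, $sv=\nu w-\mu v$, and
\begin{gather}
 \mu^2+\nu^2\eta/\theta=\mu\theta^{-3},\label{eq:scalar}\\
 s(tv)\equiv\theta^{-1}t^{-1}v\pmod{\spn(v,w)}.\label{eq:vector}
\end{gather}
Suppose further that $\theta^{24}=1$ and that $v$ is an orbit vector of an orbit
$A$ with $|A|\le5$. Then, according to the type of $A$:
\begin{enumerate}
\item[(a)] $\mu^2\,|\eta-\theta|^2=1$;
\item[(b)] $\mu=0$;
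\item[(c)] $c=\theta$, $\ \mu^2=1/p$, $\ \mu\theta^{-3}=g/p$, and
$\theta^6=(-1)^{(p-1)/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Unitarity gives $\mu^2+\nu^2=1$. Since $w$ and $sw$ are real,
$sw=\bar sw=s^{-1}w$. Thus $s^2w=w$, which gives the formula for $sv$. Applying
\eqref{eq:twist} to $w$ yields
\[
 s(\mu\theta w+\nu\,tv)=\mu\theta^{-2}w+\nu\theta^{-1}t^{-1}v.
\]
Reducing modulo $\spn(v,w)$ gives \eqref{eq:vector}. Taking the product with $w$
gives \eqref{eq:scalar}, because $s$ is symmetric and $w\cdot t^{\pm1}v=0$.

If $v$ is an orbit vector, then $\eta$ is the mean twist on $A$, and
$\mu^2=(v\cdot sv)^2$ is rational by Lemma~\ref{lem:weights}(iii). In type (a),
\eqref{eq:scalar} and \eqref{eq:chord} give
$1-\mu^2\nu^2|\eta-\theta|^2=\mu^2$, which is the claim. In type (b),
$\mu^2=|\mu|<1$, so $\mu=0$.

In type (c), the left side of \eqref{eq:scalar} is $(\mu^2-y)+yg$, where
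$y=\frac{\nu^2c}{(p-1)\theta}$ is a nonzero element of $\BQ_{24}$. Its square
$\mu^2\theta^{-6}$ lies in $\BQ_{24}$, whereas $g\notin\BQ_{24}$ and
$g^2\in\BQ$. Hence $y=\mu^2$. The root of unity $c/\theta$ is then positive, so
$c=\theta$ and $y=\mu^2=1/p$. Now \eqref{eq:scalar} reads $\mu\theta^{-3}=g/p$,
and squaring gives $\theta^6$.
\end{proof}

\section{Application to Rank $5$ Classification}\label{sec:class}

Let $SU(N)_k$ be the modular category of $\mathfrak{sl}_N$ at level $k$. When
$k$ is prime to $N$, let $SU(N)_k/\BZ_N$ be its modular subcategory with highest
weights in the root lattice (see \cite{BK,Row}).

\begin{thm}\label{thm:main}
Every modular category of rank $5$ is Grothendieck equivalent to $SU(2)_4$,
$SU(2)_9/\BZ_2$, $SU(5)_1$ or $SU(3)_4/\BZ_3$.
\end{thm}

\begin{proof}
These four modular categories have rank $5$, and no two of them are Grothendieck
equivalent. Indeed, they have $0$, $0$, $4$ and $2$ non-self-dual labels, and
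the first has a nontrivial invertible object while the second has none. It
therefore suffices to show that rank $5$ has at most four Grothendieck
equivalence classes.

By Proposition~\ref{prop:four} below, $|O|\ne4$. So $|O|=1$, or $|O|=5$, or some
orbit has size $3$, or $|O|=2$ and no orbit has size $3$. By
Propositions~\ref{prop:one}, \ref{prop:five}, \ref{prop:three} and
\ref{prop:two}, each of these four conditions allows at most one class.
\end{proof}

From now on, all categories are modular of rank $5$, with $\Pi=\{0,1,2,3,4\}$.

\begin{prop}\label{prop:one}
If $|O|=1$, then $\CC$ has the fusion rules of the group $\BZ/5\BZ$.
\end{prop}

\begin{proof}
The $d_i$ are nonzero integers. If $\chi_o=\FPdim$, then
$\sum_i\FPdim(X_i)^2=D^2/d_o^2\le\sum_id_i^2$ by \eqref{eq:codeg}. Hence
$|d_i|=\FPdim(X_i)$ for all $i$.

The $c_j$ are positive integers whose ratios are rational squares, so
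$c_j=hx_j^2$ with positive integers $h$ and $x_j$. From $\sum_j1/c_j=1$ we get
$\sum_jx_j^{-2}=h$. If no $x_j$ equals $1$, then $h=1$ and at most three $x_j$
equal $2$, which is impossible as $\frac34+\frac29<1$. So at most four $x_j$
exceed $1$. Their terms are at most $\frac14$ and have an integer sum. Therefore
the $c_j$ are $5,5,5,5,5$ or, in some order, $2,8,8,8,8$.

The largest $c_j$ is $c_0=D^2$, and $c_j=c_0$ means that $X_j$ is invertible.
Characters have absolute value $1$ on invertible objects. In the second case
\eqref{eq:codeg} would thus give $c_j\ge4$ for all $j$, a contradiction. In the
first case all five simple objects are invertible.
\end{proof}

\begin{prop}\label{prop:five}
Any two categories with $|O|=5$ are Grothendieck equivalent.
\end{prop}

\begin{proof}
If $t$ were scalar, then $s$ would be scalar by \eqref{eq:twist}. So $O$ has type
(c) with $p=11$, and $\det t=c^5$. Since $s$ is real, \eqref{eq:twist} gives
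$(\det t)^{-3}=\det s=\pm1$. Together with $c^{24}=1$ this implies $c^6=1$, and
we renormalize so that $c=1$. After Galois conjugation and relabeling,
\[
 t=\diag(\zeta,\zeta^4,\zeta^9,\zeta^5,\zeta^3),\qquad\zeta=e^{2\pi i/11}.
\]
By Theorem~\ref{thm:galois}, $(s,t)$ defines a nontrivial representation $\rho$
of $\SL(2,\BZ/11\BZ)$. The nontrivial irreducible representations of this group
have degree at least $5$, and exactly two have degree $5$ \cite[\S5.2]{FH}. These
two are $\rho$ and $\bar\rho$, which are distinguished by the spectrum of $t$.

Hence a second such category has a normalized pair $(s',t)$ with $s'=QsQ^{-1}$
and $Qt=tQ$. The twists are distinct, so $Q=\diag(q_j)$. Now $s'_{0j}=s'_{j0}$
and $s_{0j}=s_{j0}\ne0$ give $q_j=\pm q_0$, and Lemma~\ref{lem:signs} applies.
\end{proof}

\begin{prop}\label{prop:four}
The case $|O|=4$ does not occur.
\end{prop}

\begin{proof}
Suppose that $|O|=4$. The remaining label $f$ is fixed, and $s$ is real. Let
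$\varphi$ be the weight of $e_f$. By Lemma~\ref{lem:weights},
$V_\varphi=\spn(v,e_f)$ for an orbit vector $v$ of $O$, and
$\dim V_{\varphi\psi}=1$ for $1\ne\psi\in\widehat O$. If $\psi$ has order $2$,
then $\varphi\psi=1$ by Lemma~\ref{lem:weights}(iv). So $\varphi$ is the only
element of order $2$ in $\widehat O$. Thus $\varphi\ne1$, and $\widehat O$ is
cyclic of order $4$.

Apply Lemma~\ref{lem:plane} to $v$ and $w=e_f$, with $\nu=\pm2s_{0f}$. If $O$
has type (a), then $n\mid24$, so there is no weight of order $4$. If it has type
(b), then $\mu=0$, so $L_\varphi$ contains the rational number
$s_{0f}=\pm\frac12$. Both are impossible. So $O$ has type (c) with $p=5$, whence
$c=t_f$ and $c^6=1$. Renormalizing so that $c=1$, we get $n=5$. The real matrix
$s$ then has entries in $\BQ(\sqrt5)$, and no orbit has more than two labels, a
contradiction.
\end{proof}

\begin{prop}\label{prop:three}
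Any two categories with an orbit of size $3$ are Grothendieck equivalent.
\end{prop}

\begin{proof}
Let $A$ be this orbit and $B=\{b,b'\}$ its complement. The twists on $A$ are not
all equal. Otherwise $\sigma^4(t_j)=t_{\hs^2(j)}=t_j$ for all $j$ and $\sigma$,
so $\Gamma$ would be a $2$-group.

By Lemma~\ref{lem:weights}(i), one weight of $\BC^A$ is quadratic, with orbit
vector $v$. The other two have order divisible by $3$, and their lines span the
plane $P=\BC^A\cap v^\perp$. The weights of $\BC^B$ have order dividing $4$.
Hence $s$ preserves $P$ and $\BC v\oplus\BC^B$. The labels in $A$ are self-dual,
so $sv$ is real:
\[
 sv=\nu w-\mu v,\qquad w=\alpha e_b+\beta e_{b'},\qquad
 \mu,\nu,\alpha,\beta\in\BR,\quad\alpha^2+\beta^2=1.
\]
As $s^2v=v$, we have $sw=\mu w+\nu v$ provided that $\nu\ne0$. Row $0$ of $s$ has
no zero entry, so $s$ preserves no proper nonzero coordinate subspace. Applied to
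$\BC^A$, this shows $\nu\ne0$. Then $u=\beta e_b-\alpha e_{b'}$, which is
orthogonal to $v$ and $w$, satisfies $su=\lambda u$ with $\lambda^4=1$. The same
remark now shows $\alpha\beta\neq0$.

For $x\in\BC^B$, the $\BC^A$-component of $sx$ is $\nu(w\cdot x)v$. Apply
\eqref{eq:twist} to $u$ and compare $\BC^A$-components:
\[
 \lambda\,(w\cdot tu)\,v=(w\cdot t^{-1}u)\,t^{-1}v.
\]
The vectors $v$ and $t^{-1}v$ are independent, so
$0=w\cdot tu=\alpha\beta(t_b-t_{b'})$. Thus $t$ is a scalar $\theta$ on $\BC^B$.
Now \eqref{eq:twist} gives $\lambda=\theta^{-3}$, so $\theta^{12}=1$, and
Lemma~\ref{lem:plane} applies to $v$ and $w$.

Suppose that $A$ has type (b). Then $\mu=0$, so for $a\in A$
\[
 |s_{ab}|^2=\alpha^2/3,\qquad|s_{ab'}|^2=\beta^2/3,\qquad
 |s_{bb}|^2=\beta^4,\qquad|s_{bb'}|^2=\alpha^2\beta^2.
\]
If $b$ and $b'$ are fixed, then $3=|s_{b'b}/s_{ab}|^2+|s_{bb'}/s_{ab'}|^2$ is a
sum of two rational squares, which is false. If $B$ is an orbit, then $w$ is an
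orbit vector, since it has the same weight as $v$. Then
$\alpha^2=\beta^2=\frac12$, and the numbers $|s_{jb}|^2$ take the two values
$\frac16$ and $\frac14$. So some $|\chi_b(j)|^2$ equals $\frac32$ or $\frac23$,
which is not an algebraic integer.

Hence $A$ has type (c) with $p=7$, so $c=\theta$ and $\theta^6=-1$. Then
$Cu=\lambda^2u=-u$, which means that $b'=b^*$ and $\alpha=\beta$. In particular
$0\in A$. After Galois conjugation and relabeling,
\[
 \tilde t:=t/\theta=\diag(\zeta,\zeta^2,\zeta^4,1,1),\qquad\zeta=e^{2\pi i/7}.
\]
Put $\tilde s=\theta^3s$ and $\kappa=\theta^3\nu=\pm i\sqrt{6/7}$. After changing
the signs of basis vectors, we may take $v=(e_0+e_1+e_2)/\sqrt3$,
$w=(e_3+e_4)/\sqrt2$ and $\kappa=i\sqrt{6/7}$. Let $y$ be the orthogonal
projection of $\tilde tv$ to $P$. The vectors $v$, $\tilde tv$, $\tilde t^{-1}v$
are independent (Vandermonde), so $y,\bar y$ is a basis of $P$. By
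Lemma~\ref{lem:plane}, and because $\tilde s^2=-1$ on $P$,
\[
 \tilde su=u,\qquad\tilde sv=\kappa w+\tfrac g7v,\qquad
 \tilde sw=\kappa v-\tfrac g7w,\qquad\tilde sy=\bar y,\qquad\tilde s\bar y=-y.
\]
These formulas determine $\tilde s$ and do not depend on $\CC$, so
Lemma~\ref{lem:signs} applies.
\end{proof}

\begin{prop}\label{prop:two}
Any two categories with $|O|=2$ and no orbit of size $3$ are Grothendieck
equivalent.
\end{prop}

\begin{proof}
Let $O=\{0,1\}$. At least one of the other labels is fixed. Among the fixed
labels choose one, say $2$, whose weight space $V_\varphi$ has the least
dimension. By Lemma~\ref{lem:weights}, $\BC^O$ has orbit vectors
\[
 v=(e_0+\epsilon e_1)/\sqrt2,\qquad v'=(e_0-\epsilon e_1)/\sqrt2
 \qquad(\epsilon=\pm1)
\]
with quadratic weights $\varphi$ and $\varphi'\ne\varphi$. Since $V_\varphi$
contains $v$ and $e_2$, and $\dim V=5$, the three cases below cover all
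possibilities.

\smallskip
\emph{Case 1: $\dim V_{\varphi'}=1$.} Then $sv'=\pm v'$, so $s_{11}=s_{00}$ and
$s_{j1}=\epsilon s_{j0}$ for $j\ge2$. Orthogonality of the first two columns
gives
\[
 -2=\sum_{j=2}^4\chi_0(j)\chi_1(j)=\sum_{j=2}^4\frac{\epsilon s_{0j}^2}{s_{00}s_{01}}.
\]
Each term is a $\Gamma$-invariant algebraic integer. So $-2$ is a sum of three
nonzero integers of the same sign, which is impossible.

\smallskip
\emph{Case 2: $\dim V_\varphi=2$.} Lemma~\ref{lem:plane} applies to $v$ and
$w=e_2$, with $\mu=s_{22}$ and $\nu=\sqrt2s_{02}$. If $t_0\ne t_1$, then $v$ and
$tv$ span $\BC^O$, and \eqref{eq:vector} gives $se_0\in\spn(e_0,e_1,e_2)$,
contrary to $s_{30}\ne0$. So $t_0=t_1$, and $O$ has type (a). With
$m=\chi_2(2)\in\BZ$ we have $\mu^2=m^2/(m^2+2)$, and therefore $m\ne0$ and
$|t_0-t_2|^2=1+2/m^2$. This is an algebraic integer, so $m^2=1$. Thus
$\mu^2=\frac13$, and $t_0/t_2$ has order $3$. The left side of
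\eqref{eq:scalar} is now $\pm i/\sqrt3$, so $t_0^3=t_2^3=\pm i$.

Next consider $v'$. From $v'=\sqrt2e_0-v$ and $sv'\perp V_\varphi$ we get
\[
 sv'=\mu'v'+\sqrt2\,(s_{03}e_3+s_{04}e_4),\qquad\mu'\in\BR.
\]
By Lemma~\ref{lem:weights}(iii), $\mu'$, $s_{03}$ and $s_{04}$ lie in
$L_{\varphi'}$. Hence $c_3,c_4\in\BZ$, and
\begin{equation}\label{eq:squares}
 c_3c_4\ \text{ and }\ \mu'^2/c_3\ \text{ are squares in }\BQ.
\end{equation}
Put $a=2/c_3$ and $b=2/c_4$. Then $a+b=1-\mu'^2$, so $c_3,c_4\ge3$. Equation
\eqref{eq:scalar}, with $v'$ in the role of $w$, reads
$(at_3+bt_4)/t_0=-\mu'^2\pm i\mu'$. By \eqref{eq:chord},
\[
 ab\,|t_3-t_4|^2=(1-\mu'^2)^2-\mu'^4-\mu'^2=3(a+b)-2,
\]
that is,
\[
 (c_3-3)(c_4-3)=9-2\,|t_3-t_4|^2.
\]
The algebraic integer $|t_3-t_4|^2$ is thus rational, so the right side is $1$,
$3$, $5$, $7$ or $9$. Up to order, either $c_3=4$ and $c_4\in\{4,6,8,10,12\}$, or
$c_3=c_4=6$ and $\mu'^2=\frac13$. Only $c_3=c_4=4$ satisfies \eqref{eq:squares}.
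Then $\mu'=0$ and $t_3\ne t_4$. Hence $3^*\ne4$, and $s$ is real.

We now know $sv$, $sv'$ and $se_2$ up to signs. After changing the signs of $s$
and of the basis vectors, the first three columns of $s$ are as shown below, and
symmetry and orthogonality give the rest:
\[
 s=\frac1{\sqrt{12}}
 \begin{pmatrix}
 1&1&2&\sqrt3&\sqrt3\\
 1&1&2&-\sqrt3&-\sqrt3\\
 2&2&-2&0&0\\
 \sqrt3&-\sqrt3&0&\lambda\sqrt3&-\lambda\sqrt3\\
 \sqrt3&-\sqrt3&0&-\lambda\sqrt3&\lambda\sqrt3
 \end{pmatrix},\qquad\lambda=\pm1.
\]
Changing $\lambda$ exchanges the last two columns. By Lemma~\ref{lem:signs}, all
categories in this case are Grothendieck equivalent.

\smallskip
\emph{Case 3: $\dim V_\varphi=3$ and $\dim V_{\varphi'}=2$.} By the choice of the
label $2$, no fixed label has weight $\varphi'$. So $\{3,4\}$ is an orbit, with
orbit vectors $w\in V_\varphi$ and $w'\in V_{\varphi'}$. By
Lemma~\ref{lem:weights}(iv), $s^2=1$, $\varphi=1$, and $s$ has trace $0$ on
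$V_{\varphi'}$. Thus $s$ is real, and
\[
 sv'=av'+bw',\qquad sw'=bv'-aw',\qquad a^2+b^2=1,\quad a\in L_{\varphi'}.
\]
Put $x=v\cdot sv$ and $y=w\cdot sw$. The trace $x+y+s_{22}$ of $s$ on $V_1$ is an
odd integer and $|s_{22}|<1$, so $x+y\ne0$.

The column $se_2\in V_1$ is rational by Lemma~\ref{lem:weights}(iii). So it has
the form $(1,\pm1,l,m,\pm m)/R$ with integers $l,m,R$ such that
$R^2-l^2=2+2m^2$. A difference of two squares is never $2$ modulo $4$, so $m$ is
odd. Then $R^2-l^2\equiv4\pmod8$, so $R$ and $l$ are even. The $(2,2)$ entry of
\eqref{eq:twist} is
\[
 t_0+t_1+l^2t_2+m^2(t_3+t_4)=lR\,t_2^{-2}.
\]
It follows that $(t_0+t_1+t_3+t_4)/4$ is an algebraic integer. As in Burnside's
classical argument, its norm has absolute value less than $1$ unless the four
twists coincide. So \emph{these four twists are equal or have sum $0$}.

Write $t_0=\tau+\delta$, $t_1=\tau-\delta$, $t_3=\tau'+\delta'$ and
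$t_4=\tau'-\delta'$. Then $t^{-1}v'=\bar\tau v'+\bar\delta v$ and
$t^{-1}w'=\bar\tau'w'\pm\bar\delta'w$. By \eqref{eq:twist}, every vector $z$
satisfies $(sz)\cdot t(sz)=(t^{-1}z)\cdot s(t^{-1}z)$. For $z=v'$ and $z=w'$
this says
\begin{equation}\label{eq:pair}
 a^2\tau+b^2\tau'=a\bar\tau^2+x\bar\delta^2,\qquad
 b^2\tau+a^2\tau'=-a\bar\tau'^2+y\bar\delta'^2.
\end{equation}
Suppose that the sum is $0$, so $\tau'=-\tau$. If $\tau=0$, then
$|\delta|=|\delta'|=1$, and \eqref{eq:pair} gives $x=y=0$, which is false. So
$\tau\ne0$. A pair of complex numbers of absolute value $1$ is determined by its
sum when that sum is nonzero. Hence $\{t_3,t_4\}=\{-t_0,-t_1\}$ and
$\delta'^2=\delta^2$. Adding the equations \eqref{eq:pair} gives
$(x+y)\bar\delta^2=0$, so $\delta=0$.

Under either alternative, then, $\delta=0$, $|\tau|=1$ and $\tau'=\pm\tau$. The
first equation in \eqref{eq:pair} becomes $|a^2\pm b^2|=|a|$, so $|a|$ is $1$ or
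$\frac12$. But $\varphi'\ne1$, so $L_{\varphi'}$ contains no nonzero rational
number. Hence Case 3 does not occur.
\end{proof}

\end{document}
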